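# Energy and Virtuality Dependence of Jet Multiplicities beyond the Modified Leading Log Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract:**
The multiplicity of a jet depends on its energy and on the resolution used to select it. Existing formulae for this two-scale dependence are complete only through relative order $\sqrt{\alpha_s}$. Using a Lorentz invariant resolution and standard leading-power factorization, we show that all multiplicity cumulants of two-jet events are linear in $\ln s$ to all orders. Those of three-jet events are sums of two-jet cumulants and a constant independent of the topology.

For the mean multiplicity we calculate the slope, the intercept and the three-jet constant through relative order $\alpha_s^{3/2}$, in closed form and with full colour and flavour dependence. The ratio of the gluon and quark slopes is $C_A/C_F$, with no correction through order $\alpha_s^2$.

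## 1 Introduction

Let $F(L)$ and $G(L)$ be the mean hadron multiplicities of unbiased $q\bar q$ and $gg$ events, produced by a vector current and by a scalar gluon source. Here $L=\ln(s/\Lambda^2)$, and we write $a=\alpha_s/2\pi$. Since $F'/F\sim\sqrt a$, the expansion parameter is $\sqrt a$.

Edén and Gustafson [1] stressed that a jet resolution $k_r$ brings in a second scale, $\kappa=\ln(k_r^2/\Lambda^2)$. For two-jet events they obtained, in the modified leading log approximation (MLLA),
$$N_q(L,\kappa)\approx F(\kappa+\tfrac32)+(L-\kappa-\tfrac32)\,F'(\kappa+\tfrac32).\tag{1}$$
They also estimated a recoil correction to the ratio of colour factors,
$$G'(L+\tfrac13)\approx\frac{C_A}{C_F}\,(1-c_rC_Aa)\,F'(L),\qquad c_r=\tfrac{10}{27}\pi^2-\tfrac32 .\tag{2}$$

The one-scale problem is now well developed. Early calculations [2] were followed by generating-function studies [3], small-$x$ resummation [4], and subjet multiplicities through relative order $a$ [5]. Building on the light-ray formalism of [6], Wang has recently obtained $G/F$ through order $a^{3/2}$ [7,8].

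To our knowledge the two-scale problem has stayed at the MLLA level [1,9,10], although it underlies the extraction of gluon multiplicities from three-jet data [11]. We answer three questions about it:

- **Which features of Eq (1) survive at higher orders?** The linearity in $L$ does, and so does a three-jet sum rule. See Eqs (9) and (10).
- **Is there a version of Eq (2) without scale shifts and recoil terms?** There is, if the derivatives are taken at fixed $\kappa$. Its error is $O(a^{5/2})$, one order smaller than that of the best unbiased ratio. See Eq (12).
- **What are the corrections to Eq (1)?** We give the next two orders for quark jets, gluon jets and three-jet events. See Eqs (31)–(33).

Section 2 defines the event selection and states the two factorization properties taken as input. The all-order relations are derived in section 3. The slope is calculated in section 4 and the constant terms in section 5. Section 6 collects the results and compares them with earlier work, and section 7 is a summary.

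## 2 Factorization and Parton Hadron Matching

### 2.1 A Lorentz Invariant Resolution

For two or three light-like directions $n_i$, define
$$k_{ij}^2(p)=\frac{2(n_i\cdot p)(n_j\cdot p)}{n_i\cdot n_j}-p^2,\qquad B=\min_{\{n_i\}}\sum_{\text{particles}}\ \min_{i<j}k_{ij}(p).\tag{3}$$
This combines the dipole transverse momentum [12] with the broadening axis [13]. $B$ is Lorentz invariant and does not depend on the normalization of the $n_i$.

We select two-jet or three-jet events by giving each event the weight
$$\exp(-e^{-\gamma_E}B/k_r).\tag{4}$$
This is a smeared cut. It equals the condition $\ln(B^2/k_r^2)<t$, averaged over $t$ with
$$\langle e^{\eta t}\rangle=\omega(\eta)\equiv e^{2\eta\gamma_E}\Gamma(1+2\eta),\qquad \langle t\rangle=0,\quad\langle t^2\rangle=4\zeta_2,\quad\langle t^3\rangle=-16\zeta_3 .\tag{5}$$

Let $Z(u)$ be the weighted cross section at fixed jet momenta $p_i$, with an extra factor $u$ for each counted hadron. Then $\Phi=\ln[Z(u)/Z(1)]$ generates the multiplicity cumulants, and the mean is $N=\partial_u\Phi|_{u=1}$. Quarks are massless, and the counted set of hadrons is invariant under charge conjugation.

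### 2.2 Factorization

We take $k_r$ small compared with the jet energies and relative transverse momenta, and drop powers of these ratios.

The weight then allows soft particles, and collinear particles of energy $E$ at angles $\theta\sim k_r/E$. A collinear particle contributes $E\theta$ to $B$, whatever the other jet directions are. Tilting an axis by such an angle changes the soft contribution only by a power correction. Each axis is therefore fixed by its own collinear particles, and the weight is a product of collinear factors and a soft factor. The same is true of the factors $u$.

Our first input is the standard soft-collinear factorization for such a recoil-free measurement [13–15]:
$$Z(u)=H(\{p_i\})\ \prod_i\mathcal J_i(u,k_r,E_i/\nu)\ \mathcal S(u,k_r,\{n_i\},\nu).\tag{6}$$
The soft function $\mathcal S$ is a matrix element of Wilson lines and does not depend on the jet energies $E_i$. The product is independent of the rapidity scale $\nu$. For $q\bar q$, $gg$ and $q\bar qg$ there is only one colour singlet state, so $H$ is a number and cancels in $\Phi$.

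### 2.3 Matching of the Hadron Number

Our second input is the light-ray matching of the hadron number [6,7]. Integrated over angles, it states that in an infrared safe event sample with all scales well above $\Lambda$ the hadron number may be replaced by
$$\hat N=c_q\hat n_q+c_g\hat n_g+c_\lambda\hat\lambda+\dots,\qquad \hat\lambda=\sum_{l<m}(-\mathbf T_l\cdot\mathbf T_m)\ln\frac{s_{lm}}{\mu^2}.\tag{7}$$
Here $\hat n_q$ counts quarks and antiquarks, $\hat n_g$ counts gluons, and $\mathbf T_l$ is the colour charge of parton $l$. Up to normalization and multiples of $\hat n_{q,g}$, $\hat\lambda$ is the integrated logarithmic detector of [6,7]. It is also a full-colour version of the $\lambda$-measure [16].

The coefficients $c$ do not depend on the sample, and they absorb the infrared poles of the matrix elements. After renormalization, $c_{q,g}\sim G$ and $c_\lambda\sim\sqrt a\,G$.

The dots stand for operators with at least four colour charges [7,8]. These are first needed as counterterms for $\hat n_{q,g}$ at three loops, or for $\hat\lambda$ at two loops. Their coefficients are thus fed at a rate of at most $a^3G$ or $a^2c_\lambda$. Since the three operators in Eq (7) close at two loops [7], only the rate $a^3G$ is present. As $G'/G\sim\sqrt a$, the coefficients are $O(a^{5/2}G)$. Terms which do not share the growth of $G$ are smaller than any power of $a$ and are left out of our error estimates.

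We will need the effect of a soft gluon on $\hat\lambda$. Let $J^b=\sum_lj_lT^b_l$ be the eikonal current for a real polarization. The colour algebra and $\sum_l\mathbf T_l=0$ give
$$\begin{aligned}
J^bJ^b&=\sum_{l<m}(j_l-j_m)^2(-\mathbf T_l\cdot\mathbf T_m),\\
-\tfrac12[J^b,[J^b,\mathbf T_l\cdot\mathbf T_m]]&=-\tfrac{C_A}2(j_l-j_m)^2\,\mathbf T_l\cdot\mathbf T_m,\\
if^{bcd}J^bT_l^cJ^d&=\tfrac{C_A}2\sum_m(j_l-j_m)^2\,\mathbf T_l\cdot\mathbf T_m .
\end{aligned}$$
The first line is the emission rate. The second is the change in the colour correlation of two old partons, and the third is the correlation of the new gluon with parton $l$. Inserting them in Eq (7) shows that, at full colour, a gluon emitted by the dipole $lm$ adds
$$\delta\hat N=c_g+\tfrac12C_Ac_\lambda\ln(k_{lm}^2/\mu^2).\tag{8}$$

## 3 Scale Dependences to All Orders

### 3.1 Two-Jet and Three-Jet Events

We apply to $\Phi$ the rescaling argument used for rapidity logarithms [15] and soft anomalous dimensions [17]. Only Eq (6) is needed, so $k_r$ need not be perturbative.

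By Eq (6), $\partial\Phi/\partial\ln E_i$ at fixed directions depends on the kinematics only through $E_i/\nu$. Since $\Phi$ is independent of $\nu$, this derivative is a constant $\phi_i(u,\kappa)$. It is fixed by $\mathcal J_i$, and is thus the same in two-jet and three-jet events.

For two jets of type $i=q,g$, Lorentz invariance makes $\Phi$ a function of $s$ alone. Hence
$$\Phi_i(L)=\Phi_i^0(u,\kappa)+(L-\kappa)\,\phi_i(u,\kappa).\tag{9}$$

For three jets put $L_1=\ln[s_{12}s_{13}/(s_{23}\Lambda^2)]$, and cyclically. Under $p_1\to e^\tau p_1$, $L_1$ increases by $2\tau$ while $L_2$ and $L_3$ are unchanged. The difference $\Phi-\frac12\sum_i\Phi_i(L_i)$ is therefore invariant under all three rescalings. It depends only on the three $s_{ij}$, and the rescalings connect any two sets of positive $s_{ij}$. It is consequently a constant:
$$\Phi_{q\bar qg}=\Phi_q\Big(\ln\frac{s_{q\bar q}}{\Lambda^2}\Big)+\frac12\Phi_g\Big(\ln\frac{p_\perp^2}{\Lambda^2}\Big)+\delta(u,\kappa),\qquad p_\perp^2=\frac{s_{qg}s_{\bar qg}}{s_{q\bar q}} .\tag{10}$$

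For the mean multiplicities we write these relations as
$$\begin{aligned}
N_i(L,\kappa)&=M_i(\kappa)+(L-\kappa)\rho_i(\kappa),\\
N_{q\bar qg}&=M_q+\tfrac12M_g+\Delta(\kappa)+\rho_q\ln\frac{s_{q\bar q}}{k_r^2}+\tfrac12\rho_g\ln\frac{p_\perp^2}{k_r^2}.
\end{aligned}\tag{11}$$

Ref [10] leaves open whether the gluon scale should be $p_\perp^2$ or $s_{qg}s_{\bar qg}/s$. For a resolution well below the jet scales, Eq (10) selects the first choice to all orders.

### 3.2 The Colour Factor of the Slope

The slope $\phi_i$ is also the rapidity anomalous dimension of $\mathcal S(u)/\mathcal S(1)$ for two Wilson lines with charge $C_i=C_F$ or $C_A$. Our weight is a product over particles, so non-Abelian exponentiation [18] applies and only connected colour factors occur.

Through three loops each connected colour factor is $C_i$ times a factor independent of $i$. Terms with $d^{abc}$ cancel by charge conjugation, and quartic Casimirs start at four loops.

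Now insert Eq (7). An insertion of $\hat\lambda$ has the colour structure of one additional, softest gluon. The first terms in $\rho_i/C_i$ from the three explicit operators which can depend on $i$ are therefore $a^4c_{q,g}$ and $a^3c_\lambda$.

The omitted operators contribute at order $a^{5/2}G\sim a^2c_\lambda$. At this order they are counterterms of three-loop connected graphs and carry the same colour factors. Any further mixing costs a factor $a$ in the rate, and thus $\sqrt a$ in the coefficient. Since $\rho_i\approx C_ic_\lambda$, we conclude that
$$\frac{\partial N_g(L,\kappa)}{\partial L}=\frac{C_A}{C_F}\,\frac{\partial N_q(L,\kappa)}{\partial L}\,\big[1+O(a^{5/2})\big],\tag{12}$$
with $a$ evaluated at $k_r$. Below we write $\rho_i=C_iR$.

## 4 Recoil Effects and the Slope

We work in $4+2\eta$ dimensions and set $s=k_r^2=\mu^2$ after differentiation. The notation is
$$b=\tfrac{11}6C_A-\tfrac13n_f,\qquad K=(\tfrac{67}{18}-\zeta_2)C_A-\tfrac59n_f,\qquad S_\eta=\frac{e^{-\eta\gamma_E}}{\Gamma(1+\eta)},\qquad\ell=\ln2 .$$
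The bare and $\overline{\rm MS}$ couplings are related by $a_0=a(1+ba/\eta+\dots)$. For any multiplicity $X$, we denote the coefficient of $a_0^nc_g$ by $X^{(n)}[g]$, and similarly for $q$ and $\lambda$.

At Born level $(F,G,R)=(2c_q,2c_g,c_\lambda)$. We can therefore eliminate the $c$'s and express any other multiplicity through $F$, $G$ and $R$, with finite coefficients. For $D_q=F'/C_F$ and $D_g=G'/C_A$ this gives
$$D_i=(1+aU_i)R+\frac a2(V_iG+\bar V_iF)+\frac{a^2}2(W_iG+\bar W_iF)+O(a^2R).\tag{13}$$
We find the coefficients by comparing the terms proportional to each $c$.

### 4.1 One Loop

At order $a$ the virtual terms cancel against the normalization. What remains is the real emission probability times the weight times $\delta\hat N$.

In the selected sample, raising $L$ lengthens the rapidity plateau by the same amount. The emission density there is $2a_0C_iS_\eta(k^2/\mu^2)^\eta\,d\ln k^2\,dy$. Eqs (5) and (8) then give
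$$\begin{aligned}
R^{(1)}[g]&\equiv E_1=2S_\eta\,\omega/\eta=\tfrac2\eta+3\zeta_2\eta-\tfrac{14}3\zeta_3\eta^2+\dots,\\
R^{(1)}[\lambda]&=C_AS_\eta\,\partial_\eta(\omega/\eta)=C_A\big(-\tfrac1{\eta^2}+\tfrac52\zeta_2-\tfrac{17}3\zeta_3\eta+\dots\big).
\end{aligned}\tag{14}$$

In unbiased events there are three channels: $q\bar q\to q\bar qg$, $gg\to ggg$ and $gg\to gq\bar q$. We label them $q$, $g$ and $f$. Let $y_{1,2,3}$ be the scaled pair masses, with $y_3$ that of the quark pair when there is one. The probabilities are
$$a_0S_\eta\,(sy_1y_2y_3/\mu^2)^\eta\,dy_1dy_2\times\{C_Fh_q,\ C_Ah_g,\ n_fh_f\},$$
with the matrix elements [21,22] and changes in $\hat\lambda$
$$\begin{aligned}
h_q&=\frac{2y_3}{y_1y_2}+(1+\eta)\Big(\frac{y_1}{y_2}+\frac{y_2}{y_1}\Big)+2\eta, &\delta\lambda&=\tfrac{C_A}2\ln\tfrac{sy_1y_2}{\mu^2}+(C_F-\tfrac{C_A}2)\ln y_3,\\
h_g&=\frac{1+y_1^4+y_2^4+y_3^4}{3y_1y_2y_3}+\frac{4\eta}{3(1+\eta)}, &\delta\lambda&=\tfrac{C_A}2\ln\tfrac{sy_1y_2y_3}{\mu^2},\\
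h_f&=\frac1{y_3}\Big(y_1^2+y_2^2+\frac{2\eta\,y_1y_2}{1+\eta}\Big), &\delta\lambda&=\tfrac{C_A}2\ln (y_1y_2)+(C_F-\tfrac{C_A}2)\ln\tfrac{sy_3}{\mu^2}.
\end{aligned}\tag{15}$$
The $\ln y_3$ terms in the first two lines are the recoil effects considered in [1].

Define $I(p,r)=S_\eta\int dy_1dy_2\,(y_1y_2)^py_3^r\,h$, where in channel $g$ we set $r=p$ before differentiating. These are Dirichlet integrals. With $\sigma=2p+r$ and $\mathcal G=S_\eta\Gamma^2(1+p)\Gamma(1+r)/\Gamma(1+\sigma)$,
$$\begin{aligned}
I_q&=\frac{2\mathcal G}{1+\sigma}\Big[\frac{1+r}{p^2}+\frac{(1+\eta)(1+p)/p+\eta}{2+\sigma}\Big],\\
I_g&=\mathcal G\Big[\frac1{p^2}+\frac{(2+p)(3+p)/p^2+4\eta/(1+\eta)}{3(1+\sigma)(2+\sigma)}\Big],\\
I_f&=\frac{2\mathcal G(1+p)\,[2+p+\eta(1+p)/(1+\eta)]}{r(1+\sigma)(2+\sigma)(3+\sigma)} .
\end{aligned}\tag{16}$$
At $p=r=\eta$ they become
$$\begin{aligned}
I_q&=\tfrac2{\eta^2}-\tfrac3\eta+\tfrac{19}2-7\zeta_2+(-\tfrac{109}4+\tfrac{21}2\zeta_2+\tfrac{50}3\zeta_3)\eta+\dots,\\
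I_g&=\tfrac2{\eta^2}-\tfrac{11}{3\eta}+\tfrac{73}6-7\zeta_2+(-\tfrac{451}{12}+\tfrac{77}6\zeta_2+\tfrac{50}3\zeta_3)\eta+\dots,\\
I_f&=\tfrac2{3\eta}-\tfrac73+(\tfrac{15}2-\tfrac73\zeta_2)\eta+\dots
\end{aligned}$$

The $c_g$ and $c_q$ terms of Eq (13) give
$$\begin{aligned}
V_q&=\eta I_q-E_1\to-3, &\bar V_q&=0,\\
V_g&=\eta I_g-\tfrac{n_f}{C_A}\eta I_f-E_1\to-\tfrac{11}3-\tfrac{2n_f}{3C_A},\qquad &\bar V_g&=\tfrac{2n_f}{C_A}\eta I_f\to\tfrac{4n_f}{3C_A}.
\end{aligned}\tag{17}$$

The $c_\lambda$ terms give $U_i=D_i^{(1)}[\lambda]-R^{(1)}[\lambda]$, where by Eq (15)
$$\begin{aligned}
D_q^{(1)}[\lambda]&=\tfrac{C_A}2(1+\eta\partial_p)I_q+(C_F-\tfrac{C_A}2)\,\eta\partial_rI_q,\\
D_g^{(1)}[\lambda]&=\tfrac{C_A}2(1+\eta\partial_p)I_g+\tfrac{n_f}2\,\eta\partial_pI_f+n_f(\tfrac{C_F}{C_A}-\tfrac12)(1+\eta\partial_r)I_f .
\end{aligned}$$
Keeping the $O(\eta)$ terms, which are needed at two loops, we obtain
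$$\begin{aligned}
U_q={}&C_A\big[\tfrac74-\zeta_2+(-\tfrac{19}2+3\zeta_2+\tfrac{16}3\zeta_3)\eta\big]+C_F\big[\tfrac52-4\zeta_2+(-\tfrac{33}2+6\zeta_2+16\zeta_3)\eta\big],\\
U_g={}&C_A\big[\tfrac{73}{12}-5\zeta_2+(-\tfrac{455}{12}+11\zeta_2+\tfrac{64}3\zeta_3)\eta\big]\\
&+n_f\big[-\tfrac19+(\tfrac{17}{12}-\tfrac23\zeta_2)\eta\big]+n_f\tfrac{C_F}{C_A}\big[-\tfrac{11}9+(7-\tfrac43\zeta_2)\eta\big].
\end{aligned}\tag{18}$$

### 4.2 Two Loops

Only the parton numbers are needed at two loops, and they follow from published integrals.

**Selected events.** Attach factors $u_g$ and $u_q$ to the final partons. By exponentiation,
$$\frac1{C_i}\partial_L\ln\frac ZH=a_0u_gE_1+a_0^2\big(u_gE_V+u_g^2E_{gg}+u_q^2E_{q\bar q}\big).$$
Here $E_V$ and $E_{gg}$ are proportional to $C_A$, and $E_{q\bar q}$ to $n_f$. The one-loop soft current [20] gives
$$E_V=-\frac{C_A}{\eta^3}S_\eta\,\omega(2\eta)\,e^{-\eta\gamma_E}\cos(\pi\eta)\frac{\Gamma^3(1+\eta)\Gamma^2(1-\eta)}{\Gamma(1+2\eta)}=-C_A\Big[\frac1{\eta^3}+\frac{5\zeta_2}\eta-\frac{56}3\zeta_3+\dots\Big].$$

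At $u_q=u_g=1$ the sum is the rapidity exponent of recoil-free broadening [19]. Evolving the published result to $\mu=k_r$, which is $\mu\bar\tau=2$ in the notation of [19], gives the renormalized value $-a^2d_2/4$ with
$$d_2=C_A\big[\tfrac{760}{27}+44\zeta_2+8\zeta_3-(\tfrac{512}9+48\zeta_2)\ell\big]+n_f\big[-\tfrac{64}{27}-8\zeta_2+\tfrac{80}9\ell\big].$$
The $\overline{\rm MS}$ poles are $2a/\eta+a^2(b/\eta^2+K/\eta)$. Returning to the bare coupling,
$$E_V+E_{gg}+E_{q\bar q}=-\frac b{\eta^2}+\frac K\eta-3b\zeta_2-\frac{d_2}4 .$$
Since $R^{(2)}[g]=E_V+2E_{gg}$ and $R^{(2)}[q]=2E_{q\bar q}$, we find
$$\begin{aligned}
R^{(2)}[g]&=C_A\big[\tfrac1{\eta^3}-\tfrac{11}{3\eta^2}+(\tfrac{67}9+3\zeta_2)\tfrac1\eta-\tfrac{380}{27}-33\zeta_2-\tfrac{68}3\zeta_3+(\tfrac{256}9+24\zeta_2)\ell\big],\\
R^{(2)}[q]&=n_f\big[\tfrac2{3\eta^2}-\tfrac{10}{9\eta}+\tfrac{32}{27}+6\zeta_2-\tfrac{40}9\ell\big].
\end{aligned}\tag{19}$$

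**Unbiased events.** The integrated rates for each partonic final state are given in section 4 of [21] and sections 3–5 of [22], where $\epsilon=-\eta$. Dividing by the total rate gives fractions $P$, and
$$\begin{aligned}
F[g]&=P_{q\bar qg}+2P_{q\bar qgg}, & G[g]&=2+P_{ggg}-P_{gq\bar q}+2P_{gggg}-2P_{4q},\\
F[q]&=2+2P_{4q}, & G[q]&=2P_{gq\bar q}+2P_{ggq\bar q}+4P_{4q}.
\end{aligned}$$
In terms of the bare coupling the second-order terms scale as $s^{2\eta}$. The derivative $\partial_L$ multiplies them by $2\eta$, so only their poles are needed. The result is
$$\begin{aligned}
D_q^{(2)}[g]={}&C_A\big[\tfrac1{\eta^3}-\tfrac{20}{3\eta^2}+(\tfrac{283}9-9\zeta_2)\tfrac1\eta-\tfrac{3644}{27}+\tfrac{184}3\zeta_2+\tfrac{98}3\zeta_3\big]\\
&+C_F\big[(5-8\zeta_2)\tfrac1\eta-\tfrac{105}2+36\zeta_2+24\zeta_3\big],\\
D_q^{(2)}[q]={}&n_f\big[\tfrac2{3\eta^2}-\tfrac{28}{9\eta}+\tfrac{407}{27}-\tfrac{22}3\zeta_2\big]-(C_A-2C_F)(\tfrac{13}2-6\zeta_2+4\zeta_3),\\
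D_g^{(2)}[g]={}&C_A\big[\tfrac1{\eta^3}-\tfrac{22}{3\eta^2}+(\tfrac{407}9-17\zeta_2)\tfrac1\eta-\tfrac{2270}9+\tfrac{308}3\zeta_2+\tfrac{182}3\zeta_3\big]\\
&+n_f\big[\tfrac{98}{27}-\tfrac83\zeta_2\big]+n_f(1-\tfrac{2C_F}{C_A})\big[-\tfrac2{3\eta^2}+\tfrac{41}{9\eta}-\tfrac{650}{27}+6\zeta_2\big],\\
D_g^{(2)}[q]={}&n_f\big[\tfrac2{3\eta^2}-\tfrac6\eta+\tfrac{1046}{27}-10\zeta_2+\tfrac{2C_F}{C_A}\big].
\end{aligned}\tag{20}$$

**Matching.** The $a^2c_g$ and $a^2c_q$ terms of Eq (13) read
$$\begin{aligned}
W_i&=D_i^{(2)}[g]-R^{(2)}[g]-U_iE_1+V_i\Big[\frac b\eta-\frac{C_AI_g-n_fI_f}2\Big]-\frac{\bar V_iC_FI_q}2,\\
\bar W_i&=D_i^{(2)}[q]-R^{(2)}[q]+\frac{b\bar V_i}\eta-V_i\,n_fI_f,
\end{aligned}\tag{21}$$
with the $\eta$ dependence of $U_i$, $V_i$ and $\bar V_i$ retained. All poles cancel in every colour structure. This is a two-loop test of Eq (7), since no parameter is left to adjust. The finite parts are
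$$\begin{aligned}
W_q={}&C_A\big[-\tfrac{194}9+\tfrac{92}3\zeta_2+\tfrac{70}3\zeta_3-(\tfrac{256}9+24\zeta_2)\ell\big]+C_F\big[-\tfrac{39}2+24\zeta_2-8\zeta_3\big]+\tfrac72n_f,\\
\bar W_q={}&n_f\big[\tfrac59-\tfrac{20}3\zeta_2+\tfrac{40}9\ell\big]-(C_A-2C_F)(\tfrac{13}2-6\zeta_2+4\zeta_3),\\
W_g={}&C_A\big[-\tfrac{1561}{27}+\tfrac{154}3\zeta_2+\tfrac{58}3\zeta_3-(\tfrac{256}9+24\zeta_2)\ell\big]+n_f\big[\tfrac{10}9+\tfrac{157C_F}{27C_A}+\tfrac{7n_f}{9C_A}\big],\\
\bar W_g={}&n_f\big[\tfrac{37}3-\tfrac{28}3\zeta_2+\tfrac{40}9\ell+\tfrac{2C_F}{C_A}-\tfrac{14n_f}{9C_A}\big].
\end{aligned}\tag{22}$$

Eq (21) also applies to $R'=dR/d\kappa$, which has no Born term. In that case $U=C_AS_\eta\omega'$, $V=\eta E_1$, $\bar V=0$ and $D^{(2)}=2\eta R^{(2)}$. This gives
$$R'=aG+a^2\Big\{\big[(\tfrac{49}{36}+\zeta_2)C_A-\tfrac76n_f\big]G+\tfrac{11}9n_fF\Big\}+O(a^2R).\tag{23}$$

## 5 Boundary Terms

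The constants $M_i$ and $\Delta$ are added to terms of order $G$. One loop therefore determines them through relative order $a^{3/2}$, provided the $c_\lambda$ terms are kept.

### 5.1 The Jet Ends

The differences $M_q-F$ and $M_g-G$ are infrared finite. We may thus drop $S_\eta$ and the explicit $\eta$ in the $h$'s, and keep only the regulator $e^{\eta l}$, where $l=\ln(sy_1y_2y_3/k_r^2)$.

At leading power the emission densities in the selected sample are
$$a\,e^{\eta l}\,dl\,dz\times\{2C_FP_q,\ 2C_AP_g,\ n_fP_f\},$$
where $z$ is the momentum fraction in the splitting, $\bar z=1-z$, and
$$\begin{aligned}
P_q&=(1+\bar z^2)/z, &\delta\lambda&=\tfrac{C_A}2\,l+(C_F-C_A)\ln\bar z,\\
P_g&=1/(z\bar z)-2+z\bar z,\qquad &\delta\lambda&=\tfrac{C_A}2\,l,\\
P_f&=1-2z\bar z, &\delta\lambda&=(C_F-\tfrac{C_A}2)\,l+(C_A-C_F)\ln (z\bar z) .
\end{aligned}$$
The soft end points are cut off at zero rapidity. When extrapolated to $L=\kappa$, this means $z>e^{l/2}$.

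The jet axis follows the harder parton, so $\ln(B^2/k_r^2)=l-2\ln m$ with $m=\max(z,\bar z)$.

Consider first the sharp cut $B<k_r$. The $z$ integrals are polynomials in $l$, so the region $l<0$ gives pure poles in $\eta$. The required difference is then $\int dz\int_0^{2\ln m}dl$ of the density times $\delta\hat N$, minus the $\eta^0$ term of the unbiased integral. The ingredients are listed below. The last three rows are $\eta^0$ terms obtained from Eq (16) with the simplification above.

| | $q$ | $g$ | $f$ |
|---|---|---|---|
| $\int P\ln m$ | $\frac32-\frac32\ell-\zeta_2$ | $\frac{131}{72}-\frac{11}6\ell-\zeta_2$ | $-\frac{23}{36}+\frac23\ell$ |
| $\int P\ln^2m$ | $-3+3\ell+\frac32\ell^2+\frac12\zeta_3$ | $-\frac{811}{216}+\frac{137}{36}\ell+\frac{11}6\ell^2+\frac12\zeta_3$ | $\frac{163}{108}-\frac{29}{18}\ell-\frac23\ell^2$ |
| $I$ | $\frac{17}2-6\zeta_2$ | $\frac{73}6-6\zeta_2$ | $-\frac83$ |
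| $\partial_pI$ | $-\frac{39}4+3\zeta_2$ | $-\frac{153}4+11\zeta_2+16\zeta_3$ | $\frac{187}{18}-\frac83\zeta_2$ |
| $\partial_rI$ | $-15+6\zeta_2+16\zeta_3$ | | $-\frac{25}{18}+\frac23\zeta_2$ |

We also need
$$\int P_q\ln m\ln\bar z=-\tfrac{21}8+\ell+\tfrac34(\ell^2+\zeta_2+\zeta_3),\qquad\int P_f\ln m\ln(z\bar z)=\tfrac{305}{108}-\tfrac{29}{18}\ell-\tfrac23\ell^2-\tfrac23\zeta_2 .$$
With $(c_q,c_g,c_\lambda)\to(F/2,G/2,R)$, the differences for the sharp cut are $a\,m_i$, where
$$m_q=C_F(\zeta_2-\tfrac54-3\ell)G+C_F\big[C_A(\tfrac{15}8+2\ell-\tfrac32\zeta_2+6\zeta_3)+C_F(\tfrac92+4\ell+3\ell^2-3\zeta_2-13\zeta_3)\big]R,\tag{24}$$
$$\begin{aligned}
m_g={}&C_A(\zeta_2-\tfrac{22}9-\tfrac{11}3\ell)G+n_f(\tfrac{25}{36}+\tfrac23\ell)(2F-G)\\
&+C_A^2\big(\tfrac{2509}{216}+\tfrac{137}{18}\ell+\tfrac{11}3\ell^2-\tfrac{11}2\zeta_2-7\zeta_3\big)R\\
&-n_f\big[C_A(\tfrac74+\tfrac{29}{18}\ell+\tfrac23\ell^2-\tfrac13\zeta_2)+C_F(\tfrac{67}{54}-\tfrac23\zeta_2)\big]R .
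\end{aligned}\tag{25}$$

It remains to smear the cut. As a function of $t=\ln(B^2/k_r^2)$, the density times $\delta\hat N$, integrated over $z$, is $a[\text{const}+(\tau_iR-C_iG)t-C_iC_ARt^2]$, with
$$\tau_q=-\tfrac32C_FC_A,\qquad\tau_g=-\tfrac{11}6C_A^2+\tfrac13n_f(2C_F-C_A).$$
Integrating from $0$ to $t$ and averaging with Eq (5) adds $a\,e_i$, where
$$e_i=2\zeta_2(\tau_iR-C_iG)+\tfrac{16}3\zeta_3C_iC_AR .\tag{26}$$

### 5.2 The Three-Jet Constant

Suppose that a soft gluon from the dipole $ij$ were weighted according to its own $k_{ij}$. By Eq (8), each dipole would then give the two-jet soft term with $C_i$ replaced by $-\mathbf T_i\cdot\mathbf T_j=\frac12(C_i+C_j-C_k)$. Together with the collinear terms, these add up to Eq (11) with $\Delta=0$.

Thus $\Delta$ arises only because Eq (3) uses the smallest of the three $k_{ij}$. This moves the cut on $\ln k_{ij}^2$ up by $x=\ln(k_{ij}^2/k_{\min}^2)$. By Lorentz and rescaling invariance the three dipoles give the same integrals, and their colour factors sum to $C_F+C_A/2$. Using Eq (8) and $\langle t\rangle=0$,
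$$\Delta=a\big(C_F+\tfrac{C_A}2\big)\big[X_1G+\tfrac12X_2C_AR\big],\qquad X_n=\int dy\,\frac{d\varphi}{2\pi}\,x^n .\tag{27}$$

Describe the gluon direction by a stereographic coordinate $w$, with the emitting partons at $0$ and $\infty$ and the third parton at $1$. Put $\alpha=\ln|w|^2$ and $\beta=\ln|1-w|^2$. Up to a common term, the three $\ln k_{ij}^2$ are $\alpha$, $\beta$ and $\alpha+\beta$, the first belonging to the emitting dipole. Using the symmetry $w\to1/w$,
$$X_n=\frac1\pi\int_{\mathcal L}\frac{d^2w}{|w|^2}(-\beta)^n,\qquad\mathcal L=\{\alpha<0,\ \beta<0\}.\tag{28}$$

For $n=1$ the radial integral runs up to $|w|=\min(1,2\cos\varphi)$ and gives $2\,\mathrm{Re\,Li}_2(w)$ on the boundary. The real part is elementary on both arcs, and
$$X_1=\frac4\pi\Big[\int_0^{\pi/3}\Big(\frac{\pi^2}6-\frac{\pi\varphi}2+\frac{\varphi^2}4\Big)d\varphi+\int_{\pi/3}^{\pi/2}\Big(\frac\pi2-\varphi\Big)^2d\varphi\Big]=\frac79\zeta_2 .\tag{29}$$

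For $n=2$ the integrand is $\beta^2|\nabla\alpha|^2/4\pi$. Both $\alpha$ and $\beta$ are harmonic. On any region with $\alpha\beta=0$ on the boundary, integration by parts gives
$$\int\beta^2|\nabla\alpha|^2=\int\alpha^2|\nabla\beta|^2=-2\int\alpha\beta\,\nabla\alpha\cdot\nabla\beta=\frac13\int|\alpha\nabla\beta-\beta\nabla\alpha|^2 .$$
The points $w=0,1$ give no boundary terms, because one function vanishes where the other diverges.

The last integrand defines a measure invariant under the Möbius maps permuting $0,1,\infty$, since these act linearly on $(\alpha,\beta)$ with determinant $\pm1$. Three images of $\mathcal L$ tile the sphere, and so do two images of the disc $\beta<0$. The integral over $\mathcal L$ is therefore two thirds of that over the disc:
$$X_2=\frac23\int_0^1\frac{\ln^2v}{1-v}\,dv=\frac43\zeta_3 .\tag{30}$$

## 6 Results

### 6.1 Two-Scale Dependence

The two-jet and three-jet multiplicities are given by Eq (11) with $\rho_i=C_iR$. Solving Eq (13) for $R$ and collecting the results of section 5,
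$$R=(1-aU_q)\frac{F'}{C_F}+\frac32aG-\frac{a^2}2\big[(W_q+3U_q)G+\bar W_qF\big]+O(a^2R),\tag{31}$$
$$M_q=F+a(m_q+e_q)+O(a^2G),\qquad M_g=G+a(m_g+e_g)+O(a^2G),\tag{32}$$
$$\Delta=a\big(C_F+\tfrac{C_A}2\big)\big[\tfrac79\zeta_2G+\tfrac23\zeta_3C_AR\big]+O(a^2G).\tag{33}$$
The coefficients are those of Eqs (18), (22) and (24)–(26) at $\eta=0$, and $a$, $F$ and $G$ are taken at the scale $\kappa$. Because Eq (11) holds to all orders, the relative error is $O(a^2)$ for any $L-\kappa$ at leading power. No hadronization parameter enters beyond $F$ and $G$ themselves.

For three colours and five flavours,
$$\begin{aligned}
R&=(1+5.12a)F'/C_F+1.5\,aG-a^2(22.76\,G-18.56\,F),\\
M_q&=F-6.63\,aG+16.87\,aR,\qquad\Delta=3.62\,aG+6.81\,aR .
\end{aligned}$$

Since $F''\approx aC_FG$, Eqs (31) and (32) reduce to Eq (1) at relative order $\sqrt a$.

**A sharp Durham or Cambridge cut.** At fixed $L-\kappa$ the one-loop terms suffice, so the selection used in [1] is also covered. For one emission these measures agree with $B$ in the collinear limit. In the soft limit they equal $k^2(1+e^{-2|y|})$. The argument of Eq (27) then applies with $x=-\ln(1+e^{-2|y|})$, for which $X_1=-\zeta_2/2$ and $X_2=\zeta_3/4$. The slope follows from Eq (14) with $\omega=1$. Hence
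$$N_q^{\rm cut}=F+a\big[m_q+C_F(-\tfrac12\zeta_2G+\tfrac18\zeta_3C_AR)\big]+(L-\kappa)\,C_F(1-2\zeta_2C_Aa)R+O(a^2G),\tag{34}$$
and likewise for gluons with $F,m_q,C_F\to G,m_g,C_A$. Here the error is not uniform in $L-\kappa$. The coefficient of $aC_FG$ in the constant term is $\frac12\zeta_2-\frac54-3\ln2\approx-2.51$, where Eq (1) has $-9/8$.

**An emission at the resolution scale.** Ref [1] adds $G/2$ when the hardest gluon is found at $\kappa$. The corresponding sample is obtained by differentiating the weight with respect to $\kappa$, and its mean is $N^*_i=N_i+\partial_\kappa N_i/\partial_\kappa\ln Z(1)$.

By the argument of section 3.1 the denominator is linear in $L$. Its slope is the cusp anomalous dimension $2aC_i(1+aK)$, up to $O(a^3)$. For large $L-\kappa$, Eq (23) then gives
$$N_i^*-N_i\to\frac{R'}{2a(1+aK)}=\frac G2+a\Big[C_A\big(\zeta_2-\tfrac{85}{72}\big)G+\tfrac{11}{36}n_f(2F-G)\Big]+O(a^{3/2}G).\tag{35}$$

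### 6.2 The Unbiased Multiplicity Ratio

Eliminating $R$ between the two equations (13) relates $G'$ to $F'$.

To compare with Eq (2) we set $n_f=0$, since $g\to q\bar q$ is neglected there. Using $R'\approx aG$ and $R''\approx aC_AR$, Eq (13) becomes
$$D_i(L)=\big[1+a(U_i-\tfrac12C_A\delta_i^2)+O(a^{3/2})\big]R(L-\delta_i),\qquad\delta_q=\tfrac32,\quad\delta_g=\tfrac{11}6 .$$
This has the form of Eq (2), with
$$c_r=2\zeta_2-\frac{91}{36}+\frac2{N_c^2}\Big(\zeta_2-\frac58\Big)=\frac{10}{27}\pi^2-\frac83\quad(N_c=3).\tag{36}$$
The $\pi^2$ term and the colour suppressed term of [1] are confirmed. The rational term is lowered by $7/6$.

The next order provides an independent check. Put $\xi=\sqrt{C_Aa}$. For three colours and five flavours, the growing solution of Eqs (13) and (23) with $a'=-ba^2$ is
$$\frac{G'}G=\xi-0.6281\,\xi^2+0.6724\,\xi^3+\dots,\qquad\frac{C_AF}{C_FG}=1+0.3951\,\xi+1.8292\,\xi^2+6.7013\,\xi^3+\dots$$
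Ref [8] writes $G/F=(C_A/C_F)[1-\sum_kr_k(2\xi)^k]$. In that notation we find $r_1=0.1975$, $r_2=0.4183$ and $r_3=0.6647$.

Eq (12) of [8] expresses the difference of the fourth-order quark and gluon growth coefficients through $r_{1,2,3}$. Our values give $0.7319$, and Eq (13) of [8] gives $1.0282-0.2963=0.7319$. That calculation uses different matrix elements from ours. The agreement tests the quark–gluon differences of the coefficients in Eqs (17), (18) and (22).

## 7 Summary

With a Lorentz invariant resolution, the energy dependence of two-jet and three-jet multiplicity distributions is fixed to all orders by Eqs (9) and (10). For the mean multiplicity, the dependence on the resolution is given through relative order $\alpha_s^{3/2}$ by Eqs (31)–(33). This is two orders beyond the MLLA.

At fixed resolution, the scale shift and the recoil term of Eq (2) are absent, and the ratio of slopes is $C_A/C_F$ through order $\alpha_s^2$. Since $s_{q\bar q}$ and $p_\perp^2$ vary independently at fixed $s$, both slopes can in principle be measured in three-jet events at a single energy.

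The derivations rest on the factorization properties in Eqs (6) and (7) and hold at leading power. The resolution must lie well below the jet scales, and the perturbative results also need $k_r\gg\Lambda$. For the unbiased ratio $G/F$ we reproduce the accuracy of [8] and do not extend it. We have made no comparison with data or simulations.

## References

[1] P. Edén, G. Gustafson, *JHEP* **09** (1998) 015, hep-ph/9805228.

[2] J.B. Gaffney, A.H. Mueller, *Nucl. Phys.* **B250** (1985) 109; E.D. Malaza, B.R. Webber, *Nucl. Phys.* **B267** (1986) 702.

[3] A. Capella, I.M. Dremin, J.W. Gary, V.A. Nechitailo, J. Tran Thanh Van, *Phys. Rev.* **D61** (2000) 074009.

[4] C.-H. Kom, A. Vogt, K. Yeats, arXiv:1207.5631; P. Bolzoni, B.A. Kniehl, A.V. Kotikov, arXiv:1305.6017.

[5] R. Medves, A. Soto-Ontoso, G. Soyez, arXiv:2205.02861 and arXiv:2212.05076.

[6] C.-H. Chang, H. Chen, D. Simmons-Duffin, H.X. Zhu, arXiv:2506.06431.

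[7] Z. Wang, arXiv:2612.44706.

[8] Z. Wang, arXiv:2612.50861.

[9] Yu.L. Dokshitzer, S.I. Troyan, V.A. Khoze, *Sov. J. Nucl. Phys.* **47** (1988) 881; S. Catani, B.R. Webber, Yu.L. Dokshitzer, F. Fiorani, *Nucl. Phys.* **B383** (1992) 419.

[10] P. Edén, G. Gustafson, V.A. Khoze, hep-ph/9904455.

[11] OPAL Collaboration, hep-ex/0111013; DELPHI Collaboration, hep-ex/0510025.

[12] L. Lönnblad, *Z. Phys.* **C58** (1993) 471.

[13] A.J. Larkoski, D. Neill, J. Thaler, arXiv:1401.2158.

[14] C.W. Bauer, S. Fleming, C. Lee, G. Sterman, *Phys. Rev.* **D78** (2008) 034027; I.W. Stewart, F.J. Tackmann, W.J. Waalewijn, *Phys. Rev. Lett.* **105** (2010) 092002.

[15] T. Becher, M. Neubert, *Eur. Phys. J.* **C71** (2011) 1665; J.-Y. Chiu, A. Jain, D. Neill, I.Z. Rothstein, *JHEP* **05** (2012) 084.

[16] B. Andersson, P. Dahlqvist, G. Gustafson, *Z. Phys.* **C44** (1989) 455.

[17] E. Gardi, L. Magnea, *JHEP* **03** (2009) 079; T. Becher, M. Neubert, *JHEP* **06** (2009) 081.

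[18] J.G.M. Gatheral, *Phys. Lett.* **B133** (1983) 90; J. Frenkel, J.C. Taylor, *Nucl. Phys.* **B246** (1984) 231.

[19] G. Bell, R. Rahn, J. Talbert, arXiv:1805.12414, section 4; see also T. Becher, G. Bell, arXiv:1210.0580.

[20] S. Catani, M. Grazzini, *Nucl. Phys.* **B591** (2000) 435.

[21] A. Gehrmann-De Ridder, T. Gehrmann, E.W.N. Glover, hep-ph/0403057.

[22] A. Gehrmann-De Ridder, T. Gehrmann, E.W.N. Glover, hep-ph/0502110.
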